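\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mindeg}{mindeg}

\begin{document}

\title[Formanek's conjecture on central polynomials]{A disproof of Formanek's conjecture on the minimal degree of central polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Formanek's conjecture that the minimal degree of a central polynomial for
$n\times n$ matrices over a field of characteristic $0$ equals $(n^2+3n-2)/2$.
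Namely, we show that there exist central polynomials of degree at most $(1/4+o(1))n^2$,
which improves Drensky's bound $(n-1)^2+4$.
This follows from a theorem on codimensions: in a suitable degree close to $n^2/4$,
traces of single monomials span a subspace of relative dimension $1-o(1)$
in the space of multilinear matrix invariants.
\end{abstract}

\maketitle

\section{Introduction}

In the 1950's, I.~Kaplansky asked whether every matrix algebra $M_n(F)$ has a central polynomial.
The question was answered in 1972--1973 by E.~Formanek~\cite{For72} and Yu.\,P.~Razmyslov~\cite{Raz73},
whose polynomials have degrees $n^2$ and $3n^2-1$ respectively.
In 1983 P.~Halpin~\cite{Halpin} reached degree $n^2$ by Razmyslov's method.

It is natural to ask how small the degree can be. In characteristic $0$ the minimum
equals $1$, $4$, $8$ for $n=1,2,3$; the last value is due to V.~Drensky and A.~Kasparian~\cite{DrKa1, DrKa2}.
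In 1991 Formanek~\cite{For91} conjectured that the minimum is always $(n^2+3n-2)/2$.
In 1994 V.~Drensky and G.\,M.~Piacentini Cattaneo~\cite{DrPC} found a central polynomial of
the predicted degree $13$ for $n=4$. In 1995 Drensky~\cite{Dr95} constructed
central polynomials of degree $(n-1)^2+4$ for all $n\geqslant 3$. As far as we know, this has remained the best
general upper bound. Recently Drensky and B.~Kostadinov~\cite{DrKo} returned to the conjecture and
studied the case $n=4$ by computational methods.

In this article we show that the conjecture is false for all large $n$
(Subsection~\ref{SubsectionCentral}).

A link between central polynomials and codimension growth was
used by A.\,S.~Gordienko~\cite[Sections~5--6]{Gor}, following A.~Giambruno, I.\,P.~Shestakov, and M.\,V.~Zaicev~\cite{GiaSheZai}.
There one first builds a polynomial that acts as a scalar operator and then absorbs traces into it.
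The branching rule turns this into a lower bound for the codimensions, which matches, up to a polynomial factor, the upper
bound given by the Young diagrams in a strip. Thus if traces can be absorbed, then
polynomials fill the strip. Our argument runs in the opposite direction.
By means of the branching rule, we prove directly that polynomials fill the strip of height $n$ as early as in degree
about $n^2/4$ (Subsection~\ref{SubsectionCodim}). Then a dimension count shows that traces can be absorbed
in approximately the same degree (Subsection~\ref{SubsectionAbsorb}), and this yields a central polynomial.

Throughout the article $F$ is a field of characteristic $0$, and all limits are taken as $n\to\infty$
unless stated otherwise.

\subsection{Central polynomials and their degrees}\label{SubsectionCentral}

Let $F\langle x_1,x_2,\ldots\rangle$ be the free associative algebra and let $\Id(M_n(F))$ be the ideal of polynomial
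identities of $M_n(F)$. A polynomial $f\notin\Id(M_n(F))$ with zero constant term is \textit{central} for $M_n(F)$
if all its values on $M_n(F)$ are scalar matrices. Denote by $\mindeg(n)$ the least degree of such a polynomial.

\begin{example}
The polynomial $[x,y]^2$, where $[x,y]:=xy-yx$, is central for $M_2(F)$,
since the square of a traceless $2\times 2$ matrix is scalar.
\end{example}

\begin{conjecture}[Formanek]
$\mindeg(n)=(n^2+3n-2)/2$ for all $n\in\mathbb N$.
\end{conjecture}

\begin{theorem}\label{TheoremCentral}
For every $\varepsilon>0$ there exists $n_0\in\mathbb N$ such that for all $n\geqslant n_0$
the algebra $M_n(F)$ has a multilinear central polynomial with rational coefficients
of degree less than $\left(\frac14+\varepsilon\right)n^2$.
\end{theorem}

\begin{corollary}
Formanek's conjecture fails for all sufficiently large $n$.
\end{corollary}

\begin{remark}
The proof is an existence proof. It gives neither a formula for the polynomial nor an explicit $n_0$,
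and it does not determine $\mindeg(n)$.
\end{remark}

Theorem~\ref{TheoremCentral} is a special case of Theorem~\ref{TheoremAbsorb} below.

\subsection{Codimensions and trace codimensions}\label{SubsectionCodim}

Let $P_m$ be the space of multilinear polynomials in $x_1,\ldots,x_m$. The number
$c_m:=\dim\frac{P_m}{P_m\cap\,\Id(M_n(F))}$ is the $m$th \textit{codimension} of $M_n(F)$.
To a permutation $\sigma\in S_m$ we attach the \textit{trace monomial}
$$\tr_\sigma(x_1,\ldots,x_m):=\prod_{(i_1\,\ldots\, i_k)\text{ is a cycle of }\sigma}\tr(x_{i_1}\cdots x_{i_k}),$$
regarded as a multilinear function on $M_n(F)$. Let $\mathcal T_m$ be the span of all $\tr_\sigma$.
The number $t_m:=\dim\mathcal T_m$ is the $m$th \textit{trace codimension}; we put $t_0:=1$.
Let $\mathcal U_m\subseteq\mathcal T_m$ be the span of those $\tr_\sigma$ for which $\sigma$ is an $m$-cycle.
The space $\mathcal U_m$ consists of the functions $\tr(fx_m)$, $f\in P_{m-1}$. Since the trace form is non-degenerate,
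$$\dim\mathcal U_m=c_{m-1}.$$
The dimension of the span of any set of trace monomials is the rank of an integer matrix, so it does not depend on $F$.
Note that $c_m$ and $t_m$ depend on $n$, although this is not shown in the notation.

Denote by $Y_m$ the set of partitions of $m$ with at most $n$ parts, and by $d_\lambda$
the degree of the irreducible character $\chi_\lambda$ of $S_m$.
By the theorem of Razmyslov~\cite{Raz74} and C.~Procesi~\cite{Procesi},
the kernel of the map $FS_m\to\mathcal T_m$, $\sigma\mapsto\tr_\sigma$, is the sum of the minimal
two-sided ideals that correspond to the partitions $\lambda\notin Y_m$. In particular,
$$t_m=\sum_{\lambda\in Y_m}d_\lambda^2 .$$

A.~Regev~\cite{Regev} proved that $c_{m-1}/t_m\to1$ when $n$ is fixed and $m\to\infty$.
We find the scale on which this phenomenon first appears when $n$ is large.

\begin{theorem}\label{TheoremCodim}
\begin{enumerate}
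\item There exists a sequence $m=m(n)$ such that $m/n^2\to\frac14$ and $c_{m-1}/t_m\to1$.
\item If $m=m(n)\to\infty$ and $\limsup m/n^2<\frac14$, then $c_{m-1}/t_m\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The second assertion is an easy consequence of the theorem of Logan--Shepp~\cite{LoSh} and Vershik--Kerov~\cite{VeKe}
on longest monotone subsequences. The same constant is familiar from the Gross--Witten transition~\cite{GrWi}
in unitary matrix models. The first assertion is the new one.
\end{remark}

Theorem~\ref{TheoremCodim} is deduced from Theorem~\ref{TheoremMain} in Subsection~\ref{SubsectionRegular}.

\subsection{Absorption of traces}\label{SubsectionAbsorb}

Our central polynomials can be chosen so that they absorb any prescribed number of traces.

\begin{theorem}\label{TheoremAbsorb}
Let $k\in\mathbb Z_+$ and $\varepsilon>0$. For all sufficiently large $n$ there exist
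a multilinear polynomial $f(x_1,\ldots,x_s,y_1,\ldots,y_k)$ with rational coefficients, of positive degree
less than $\left(\frac14+\varepsilon\right)n^2$, and a nonzero multilinear function $g\colon M_n(F)^s\to F$ such that
\begin{equation}\label{EqAbsorb}
f(x_1,\ldots,x_s,y_1,\ldots,y_k)=g(x_1,\ldots,x_s)\tr(y_1)\cdots\tr(y_k)\cdot 1
\end{equation}
on $M_n(F)$.
\end{theorem}

For $k=0$ this is Theorem~\ref{TheoremCentral}. We derive Theorem~\ref{TheoremAbsorb}
from Theorem~\ref{TheoremCodim} in Section~\ref{SectionFromCodim}.

\section{From codimensions to central polynomials}\label{SectionFromCodim}

In this section we use the inequalities
\begin{equation}\label{EqRatio}
\frac j2\leqslant\frac{t_j}{t_{j-1}}\leqslant j\quad\text{for } 1\leqslant j\leqslant n^2,
\end{equation}
which are contained in Lemma~\ref{LemmaBranching}(1) below. The second half of the following proof is a version of Razmyslov's
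passage from weak identities to central polynomials~\cite{Raz73}.

\begin{lemma}\label{LemmaCount}
Let $k,a,m\in\mathbb N$, $m\leqslant n^2$, and $4ka\leqslant m-k$. Suppose
$$c_{m-1}>\Bigl(1-\frac12\Bigl(\frac am\Bigr)^k\Bigr)t_m.$$
Then there exist a multilinear polynomial $f$ with rational coefficients, of positive degree less than $m+ka$,
and a nonzero multilinear function $g$ such that $f=g(x_1,\ldots,x_s)\tr(y_1)\cdots\tr(y_{k-1})\cdot1$ on $M_n(F)$.
\end{lemma}
\begin{proof}
By multilinearity, we may assume $F=\mathbb Q$. Define operators $\epsilon_j$ on $\mathcal T_m$ by
$\epsilon_j\Phi:=\frac1n\tr(x_j)\,\Phi\bigr|_{x_j=1}$. They are commuting idempotents.
The image of a product of $i$ distinct $\epsilon_j$ is obtained by multiplying the corresponding $i$ traces by the trace monomials
in the remaining variables, so it has dimension $t_{m-i}$.

Choose disjoint sets $A_1,\ldots,A_k\subseteq\{1,\ldots,m\}$ of size $a$.
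For $(j_1,\ldots,j_k)\in A_1\times\dots\times A_k$ consider the subspace on which $\epsilon_{j_1},\ldots,\epsilon_{j_k}$
act as $1$ and all the other $\epsilon_j$, $j\in A_1\cup\dots\cup A_k$, act as $0$.
By~(\ref{EqRatio}), its dimension is at least
$$t_{m-k}-ka\,t_{m-k-1}\geqslant\frac{t_{m-k}}2\geqslant\frac{t_m}{2m^k}.$$
The sum $W$ of these $a^k$ subspaces is direct. Hence $\dim W+\dim\mathcal U_m>t_m$, and there exists
$0\ne\Phi\in W\cap\mathcal U_m$. For each $i$, the function $\Phi$ vanishes whenever all $x_j$, $j\in A_i$, are traceless.

Replace the variables $x_j$, $j\in A_1$, one after another by commutators of new variables.
After all $a$ replacements the function is zero. We stop just before the replacement that would make it zero
and denote the variable that was about to be replaced by $y_1$.
Since commutators span the space of traceless matrices, the nonzero function obtained vanishes whenever $\tr(y_1)=0$.
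It still vanishes whenever all $x_j$, $j\in A_i$, are traceless, for each $i>1$. So we can repeat the procedure
with $A_2,\ldots,A_k$.

As a result, we get a nonzero multilinear function in at most $m+k(a-1)$ variables
that vanishes as soon as one of $y_1,\ldots,y_k$ is traceless. Therefore it equals $g\tr(y_1)\cdots\tr(y_k)$
where $g\ne0$ does not depend on the $y_i$. On the other hand, it is a linear combination of traces of
multilinear monomials, so it equals $\tr(fy_k)$ for a multilinear polynomial $f$ in the other variables.
By the non-degeneracy of the trace form, $f=g\tr(y_1)\cdots\tr(y_{k-1})\cdot1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremAbsorb}]
Take $m=m(n)$ from Theorem~\ref{TheoremCodim}(1) and put $a:=[\eta m]$ where $0<\eta<\frac{\min(\varepsilon,1)}{5(k+1)}$
is fixed. For large $n$ the conditions of Lemma~\ref{LemmaCount} hold with $k+1$ instead of $k$,
and $m+(k+1)a<\left(\frac14+\varepsilon\right)n^2$.
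\end{proof}

\section{Young diagrams in a strip}\label{SectionStrip}

We refer to~\cite[Chapter~7]{Stanley} for the standard facts on characters of $S_m$
and on the Robinson--Schensted correspondence.

\subsection{Branching probabilities}

Let $\mathbb E_m$ be the expectation with respect to the probability measure
$\pi_m(\nu):=d_\nu^2/t_m$ on $Y_m$. Put
$$r_m:=\frac{t_{m+1}}{(m+1)t_m}.$$

Let $\nu\vdash m$. By the branching rule, the numbers $\frac{d_\lambda}{(m+1)d_\nu}$, where $\lambda$ is obtained from $\nu$
by adding one box, sum to $1$. They are the transition probabilities of the \textit{Plancherel growth process}~\cite{Kerov}.
Denote by $p_i(\nu)$ the probability that the new box is added to the $i$th row.
For $\nu\in Y_m$, let $\rho_k(\nu)$ be the probability that the process started at $\nu$ lies in $Y_{m+k}$ after $k$ steps.
Thus $\rho_1=1-p_{n+1}$ and
$$\rho_k(\nu)=\frac{m!}{(m+k)!}\sum_{\lambda\in Y_{m+k}}\frac{d_\lambda d_{\lambda/\nu}}{d_\nu},$$
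where $d_{\lambda/\nu}$ is the multiplicity of $\chi_\nu$ in the restriction of $\chi_\lambda$ to $S_m$.

For $\nu\in Y_m$ we put $l_i=l_i(\nu):=\nu_i+n-i$, $1\leqslant i\leqslant n$, and
$$S(\nu):=\sum_{i=1}^n\frac{p_i(\nu)}{l_i+1}.$$

\begin{lemma}\label{LemmaBranching}
For all $m\geqslant0$, $k\geqslant1$ the following holds on $Y_m$:
\begin{enumerate}
\item $\frac{n^2}{n^2+m}\leqslant r_m\leqslant1$ and $\mathbb E_m\rho_k=r_mr_{m+1}\cdots r_{m+k-1}$;
\item $p_{n+1}=\prod_{j=1}^n\frac{l_j}{l_j+1}$ and $\rho_k\leqslant\rho_1^k$;
\item $\rho_2\geqslant\rho_1^2-S$ and $S\geqslant\frac{p_{n+1}}{(l_n+1)^2}$;
\item $\mathbb E_mS\leqslant\frac n{m+1}$ and $\mathbb E_m\bigl(p_1\mathbf 1_{\{\nu_1=n\}}\bigr)\leqslant\frac{2n}{m+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Frobenius formula $d_\nu=m!\prod_{i<j}(l_i-l_j)\big/\prod_il_i!$ gives
$$p_i=\frac1{l_i+1}\prod_{j\ne i}\frac{l_i+1-l_j}{l_i-l_j}\quad\text{for }1\leqslant i\leqslant n.$$
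This is the residue of $\frac1v\prod_j\frac{v-l_j}{v-l_j-1}$ at $v=l_i+1$. The sum of all the residues equals $1$,
so the residue at $v=0$ is $p_{n+1}$. Hence we obtain the formula for $p_{n+1}$ and the identity
\begin{equation}\label{EqCauchy}
\prod_{j=1}^n\frac{v-l_j}{v-l_j-1}=p_{n+1}+\sum_{i=1}^n\frac{p_iv}{v-l_i-1}.
\end{equation}
The formula shows that $p_{n+1}$ does not decrease when a box is added inside the strip.
Thus $\rho_k\leqslant\rho_1^k$, and (2) is proved.

Expanding~(\ref{EqCauchy}) at $v=\infty$, we get $\sum_{i\leqslant n}p_i(l_i+1)=n$ and
$\sum_{i\leqslant n}p_i(l_i+1)^2=n^2+m$. By the Cauchy--Schwarz inequality, $\rho_1\geqslant\frac{n^2}{n^2+m}$.
Since $\sum_\nu d_\nu d_{\lambda/\nu}=d_\lambda$, we have $\mathbb E_m\rho_k=\frac{m!\,t_{m+k}}{(m+k)!\,t_m}$.
This proves (1).

If $\lambda$ is obtained from $\nu$ by adding a box to the $i$th row, $i\leqslant n$, then
$p_{n+1}(\nu)=p_{n+1}(\lambda)\bigl(1-(l_i+1)^{-2}\bigr)$. Hence $\rho_1(\lambda)\geqslant\rho_1(\nu)-\frac1{l_i+1}$.
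We multiply this by $p_i(\nu)$, sum over $i$, and get $\rho_2\geqslant\rho_1^2-S$.
If $l_n>0$, then differentiating~(\ref{EqCauchy}) at $v=0$ gives $S=p_{n+1}\sum_j\frac1{l_j(l_j+1)}$.
If $l_n=0$, then $p_{n+1}=0$. Thus (3) is proved.

For $\lambda\in Y_{m+1}$, let $q_i(\lambda):=d_\nu/d_\lambda$ if removing a box from the $i$th row of $\lambda$ gives
a partition $\nu$, and $q_i(\lambda):=0$ otherwise. In the first case
\begin{equation}\label{EqBalance}
\pi_m(\nu)p_i(\nu)=r_m\pi_{m+1}(\lambda)q_i(\lambda).
\end{equation}
Now write $l_i$ for $l_i(\lambda)$. By the Frobenius formula,
$$(m+1)q_i=l_iw_i\quad\text{where}\quad w_i:=\prod_{j\ne i}\Bigl(1-\frac1{l_i-l_j}\Bigr)\geqslant0.$$
Summing the residues of $\prod_j\bigl(1-\frac1{v-l_j}\bigr)$, we obtain $\sum_iw_i=n$. By~(\ref{EqBalance}),
$$\mathbb E_mS=r_m\,\mathbb E_{m+1}\sum_{i\colon l_i>0}\frac{q_i}{l_i}\leqslant\frac n{m+1}.$$
Finally, $w_1\leqslant1$. If $\lambda_1=n+1$, then $l_1=2n$ and $q_1\leqslant\frac{2n}{m+1}$.
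Another application of~(\ref{EqBalance}) completes the proof of (4).
\end{proof}

\subsection{Regular sequences}\label{SubsectionRegular}

Let $n$ run over an infinite subset of $\mathbb N$. We say that a sequence $m=m(n)$ is \textit{regular with parameter}
$r$, where $0<r<1$, if $m/n^2$ is bounded away from $0$ and $\infty$ and
$$\mathbb E_{m+j}|\rho_1-r|\to0\quad\text{for every fixed }j\in\mathbb Z.$$
In this case, for every fixed $j$, the sequence $m+j$ is regular with the same parameter, and $r_{m+j}\to r$.
Since $\rho_k\leqslant\rho_1^k$ and $\mathbb E_{m+j}\rho_k\to r^k$, for every fixed $k$ we have
\begin{equation}\label{EqRegular}
\mathbb E_{m-k}|\rho_k-r^k|\to0\quad\text{and}\quad t_{m-k}=(1+o(1))\frac{t_m}{(rm)^k}.
\end{equation}

\begin{lemma}\label{LemmaRegular}
For every $\kappa>\frac14$ there exists a sequence $m(n)\leqslant\kappa n^2$, defined for all large $n$,
such that each of its subsequences contains a regular subsequence.
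\end{lemma}
\begin{proof}
By the Robinson--Schensted correspondence, $t_m/m!$ is the probability that a random permutation of $m$ symbols has no decreasing
subsequence of length $n+1$. We use the following result of J.-D.~Deuschel and O.~Zeitouni~\cite[Theorem~1]{DeZe}:
for every $0<x<2$ there is $c>0$ such that, for all large $m$, the longest decreasing subsequence is shorter than $x\sqrt m$
with probability at most $e^{-cm}$. Since $t_m/m!=r_0r_1\cdots r_{m-1}$ and $\kappa^{-1/2}<2$, there exists $\gamma>0$ such that
$$\sum_{m<[\kappa n^2]}(-\ln r_m)\geqslant\gamma n^2\quad\text{for all large }n.$$
By Lemma~\ref{LemmaBranching}(1), $0\leqslant-\ln r_m\leqslant m/n^2$. Fix $0<\eta<\kappa$ with $\eta^2\leqslant\gamma/3$.
The terms with $m<\eta n^2$ contribute at most $\gamma n^2/3$, and so do the terms that do not exceed $\frac\gamma{3\kappa}$.
Therefore the set $I$ of those $m\in[\eta n^2,\kappa n^2]$ for which $r_m\leqslant e^{-\gamma/(3\kappa)}$ has
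at least $\frac{\gamma}{3\kappa}n^2$ elements.

Let $v_m$ be the variance of $\rho_1$ with respect to $\pi_m$. By Lemma~\ref{LemmaBranching},
$r_mr_{m+1}=\mathbb E_m\rho_2\geqslant r_m^2+v_m-\frac n{m+1}$, that is,
$$v_m+\frac{(r_{m+1}-r_m)^2}2\leqslant\frac{r_{m+1}^2-r_m^2}2+\frac n{m+1}.$$
The sum of the right-hand sides over $\frac\eta2n^2\leqslant m\leqslant2\kappa n^2$ is $O(n)$.
Hence the left-hand side exceeds $n^{-1/2}$ for only $O(n^{3/2})$ of these $m$.
Only $O(n^{7/4})$ integers lie within distance $n^{1/4}$ of such exceptional values,
so for large $n$ we can choose $m=m(n)\in I$ that does not.
Then $v_{m+j}\to0$ and $r_{m+j}-r_m\to0$ for every fixed $j$.
Moreover, $\frac1{1+\kappa}\leqslant r_m\leqslant e^{-\gamma/(3\kappa)}$. Every subsequence along which $r_m$ converges is regular.
\end{proof}

\begin{theorem}\label{TheoremMain}
If $m=m(n)$ is a regular sequence, then $c_{m-1}/t_m\to1$.
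\end{theorem}

The proof of Theorem~\ref{TheoremMain} occupies Sections~\ref{SectionMoments}--\ref{SectionLower}.

\begin{proof}[Proof of Theorem~\ref{TheoremCodim}]
If $m\to\infty$ and $\limsup m/n^2<\frac14$, then $t_m/m!\to1$, since the length of the longest decreasing subsequence
divided by $\sqrt m$ tends to $2$ in probability~\cite{LoSh, VeKe}. As $c_{m-1}\leqslant(m-1)!$, we get the second assertion.

By Lemma~\ref{LemmaRegular} and Theorem~\ref{TheoremMain}, for every $\kappa>\frac14$ there is a sequence $m(n)\leqslant\kappa n^2$
with $m(n)\to\infty$ and $c_{m-1}/t_m\to1$. Letting $\kappa$ tend to $\frac14$ slowly enough, we obtain such a sequence with
$\limsup m/n^2\leqslant\frac14$. The argument of the previous paragraph applies to its subsequences, so $m/n^2\to\frac14$.
\end{proof}

\subsection{Typical diagrams}

From now until the end of Section~\ref{SectionLower} we fix a regular sequence $m=m(n)$ with parameter $r$, and we take $F=\mathbb R$.
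Put $\delta:=\frac{1-r}2$ and $K:=\lceil n^{1/4}\rceil$. Let $Z$ be the set of all $\lambda\in Y_m$ such that
\begin{itemize}
\item $p_{n+1}(\lambda)\geqslant\delta$ and $l_n(\lambda)\geqslant2K$;
\item $\lambda_1\ne n$ or $p_1(\lambda)<\delta$.
\end{itemize}

\begin{lemma}\label{LemmaTypical}
\begin{enumerate}
\item $\pi_m(Z)\to1$;
\item if $\lambda\in Z$, then the transposed partition $\lambda'$ is not in $Z$;
\item if $\nu$ is obtained from some $\lambda\in Z$ by removing $K$ boxes, then $\rho_K(\nu)\leqslant(1-\delta^2)^K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By regularity, the probability of $p_{n+1}<\delta$ tends to $0$. If $p_{n+1}\geqslant\delta$ and $l_n<2K$, then
$S\geqslant\frac\delta{4K^2}$ by Lemma~\ref{LemmaBranching}(3). By Lemma~\ref{LemmaBranching}(4), this event has probability
$O(K^2/n)$, and the event $\{\lambda_1=n,\ p_1\geqslant\delta\}$ has probability $O(1/n)$. This proves (1).

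If $\lambda'\in Z$, then $\lambda'$ has exactly $n$ rows. Hence $\lambda_1=n$ and $p_1(\lambda)=p_{n+1}(\lambda')\geqslant\delta$,
so $\lambda\notin Z$.

In the situation of (3) we have $l_i(\nu)\geqslant l_i(\lambda)/2$, whence
$1+\frac1{l_i(\nu)}\leqslant\bigl(1+\frac1{l_i(\lambda)}\bigr)^2$ for all $i$.
By Lemma~\ref{LemmaBranching}(2), $p_{n+1}(\nu)\geqslant\delta^2$ and $\rho_K(\nu)\leqslant(1-\delta^2)^K$.
\end{proof}

\medskip

The plan of the remaining proof is as follows. In Section~\ref{SectionMoments} we compress the indicator function
of the set of $m$-cycles to the ideal of $\mathbb RS_m$ defined by $Z$. This gives an operator $H$ whose rank is at most $c_{m-1}$.
We compute the second moments of $H$ and of the compressed functions that count short cycles.
They turn out to be the moments of certain functions of independent Poisson variables.

In Section~\ref{SectionUpper} we bound from above the dimension of the span of trace monomials with prescribed short cycles.
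It follows that some of our operators are close to orthogonal projections.
In Section~\ref{SectionLower} we approximate $H$ by a positive combination of projections
and conclude that the kernel of $H$ is small.

\section{Second moments}\label{SectionMoments}

Let $e=\sum_{\omega\in S_m}e(\omega)\omega$, where $e(\omega):=\frac1{m!}\sum_{\lambda\in Z}d_\lambda\chi_\lambda(\omega)$,
be the central idempotent corresponding to $Z$. We endow $\mathbb RS_m$ with the inner product in which the permutations
are orthonormal. Multiplication by $e$ is the orthogonal projection on $V:=e\,\mathbb RS_m$. By Lemma~\ref{LemmaTypical}(1),
$$D:=\dim V=m!\,e(1)=(1+o(1))t_m.$$
Since $Z\subseteq Y_m$, the Razmyslov--Procesi theorem implies that
\begin{equation}\label{EqSpan}
\dim\langle e\sigma\mid\sigma\in\Omega\rangle_{\mathbb R}\leqslant\dim\langle\tr_\sigma\mid\sigma\in\Omega\rangle_{\mathbb R}
\quad\text{for every }\Omega\subseteq S_m.
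\end{equation}

For an operator $A$ on $V$ we put $\tau(A):=\frac1D\Tr A$ and $\|A\|:=\tau(A^*A)^{1/2}$.
For a function $\varphi\colon S_m\to\mathbb R$ we define a symmetric operator $T(\varphi)$ on $V$ by
$$T(\varphi)\Bigl(\sum_\sigma a_\sigma\sigma\Bigr):=e\sum_\sigma\varphi(\sigma)a_\sigma\sigma.$$
Let $C\subset S_m$ be the set of $m$-cycles and let $H:=T(m\mathbf 1_C)$. By~(\ref{EqSpan}),
\begin{equation}\label{EqRank}
\rank H\leqslant c_{m-1}.
\end{equation}

Since $e^2=e$ and $e(\omega^{-1})=e(\omega)$, the formula $\mu(\omega):=e(\omega)^2/e(1)$ defines a probability measure on $S_m$,
which is invariant under conjugation. The matrix of multiplication by $e$ has entries $e(\sigma^{-1}\sigma')$. Therefore,
\begin{equation}\label{EqPair}
\tau\bigl(T(\varphi)T(\psi)\bigr)=\frac1D\sum_{\sigma,\omega\in S_m}e(\omega)^2\varphi(\sigma)\psi(\sigma\omega)
=\mathbb E\,\varphi(\sigma)\psi(\sigma\omega),
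\end{equation}
where $\sigma$ is uniformly distributed on $S_m$ and $\omega$ is independent of $\sigma$ and has distribution $\mu$.
Let $\theta=\theta(\omega)$ be the number of fixed points of $\omega$ divided by $m$.

\begin{lemma}\label{LemmaMu}
With respect to the measure $\mu$, we have
\begin{enumerate}
\item $\theta\to r$ in probability;
\item $\mu\{\theta\geqslant1-\delta^2/4\}=o(1/m)$;
\item $\mathbb E\sign\omega=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\nu\in Y_{m-k}$, let $\rho_k^Z(\nu)\leqslant\rho_k(\nu)$ be the probability that the growth process started at $\nu$ lies in $Z$
after $k$ steps. By the branching rule,
$$e(\omega)=\frac1{(m-k)!}\sum_{\nu\in Y_{m-k}}\rho^Z_k(\nu)d_\nu\chi_\nu(\omega)\quad\text{for }\omega\in S_{m-k}.$$
By the orthogonality relations, the probability that $\omega$ fixes $k$ given points equals
\begin{equation}\label{EqFix}
\mu(S_{m-k})=\frac{\mathbb E_{m-k}(\rho_k^Z)^2}{\mathbb E_{m-k}\,\rho_k^Z}.
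\end{equation}
Note that $\mathbb E_{m-k}\,\rho_k^Z=\pi_m(Z)\,\mathbb E_{m-k}\,\rho_k$. Thus for fixed $k$ Lemma~\ref{LemmaTypical}(1)
and~(\ref{EqRegular}) imply $\mathbb E_{m-k}|\rho^Z_k-r^k|\to0$, and (\ref{EqFix}) tends to $r^k$.
Taking $k=1,2$, we get $\mathbb E\theta\to r$ and $\mathbb E\theta^2\to r^2$. This proves (1).

For $k=K$, the ratio~(\ref{EqFix}) is at most $\max\rho_K^Z\leqslant(1-\delta^2)^K$ by Lemma~\ref{LemmaTypical}(3).
If $\theta(\omega)\geqslant1-\delta^2/4$ and $n$ is large, then $\omega$ fixes $K$ randomly chosen points with probability at least
$(1-\delta^2/2)^K$. Hence the measure in (2) is at most $\bigl(\frac{1-\delta^2}{1-\delta^2/2}\bigr)^K=o(1/m)$.

The element $\sum_\omega(\sign\omega)e(\omega)\omega$ is the central idempotent corresponding to the set $\{\lambda'\mid\lambda\in Z\}$.
By Lemma~\ref{LemmaTypical}(2), it is orthogonal to $e$. This is (3).
\end{proof}

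The integral formula in the next proof is due to G.~Boccara~\cite{Boccara}. We include its short derivation.

\begin{lemma}\label{LemmaNorm}
$\|H\|^2\to\frac1{1-r}$.
\end{lemma}
\begin{proof}
Let $\chi_j$, $0\leqslant j\leqslant m-1$, be the character of the $j$th exterior power of the standard $(m-1)$-dimensional
representation. These are the irreducible hook characters, and by the Murnaghan--Nakayama rule $m\mathbf 1_C=\sum_j(-1)^j\chi_j$.
By~(\ref{EqPair}) and the orthogonality relations,
$$\|H\|^2=\mathbb E\sum_{j=0}^{m-1}\frac{\chi_j(\omega)}{\binom{m-1}j}.$$
Let $k_1,k_2,\ldots$ be the lengths of the cycles of $\omega$. We have
$$\sum_j\chi_j(\omega)y^j=\frac{\prod_i\bigl(1-(-y)^{k_i}\bigr)}{1+y},\qquad
\binom{m-1}j^{-1}=m\int_0^1t^j(1-t)^{m-1-j}\,dt.$$
Hence the sum over $j$ equals $m\int_0^1\prod_i\bigl((1-t)^{k_i}-(-t)^{k_i}\bigr)\,dt$.
The substitution $t\mapsto1-t$ multiplies the integrand by $\sign\omega$. Thus
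$$\|H\|^2=\mathbb E\bigl((1+\sign\omega)I(\omega)\bigr),\qquad
I(\omega):=m\int_0^{1/2}\prod_i\bigl((1-t)^{k_i}-(-t)^{k_i}\bigr)\,dt.$$
The factors with $k_i=1$ are equal to $1$. For $k\geqslant2$ and $0\leqslant t\leqslant\frac12$,
$$0\leqslant(1-t)^k-(-t)^k\leqslant\bigl((1-t)^2+t^2\bigr)^{k/2}\leqslant(1-t)^{k/2}\leqslant e^{-kt/2}.$$
Therefore the integrand lies between $0$ and $e^{-(1-\theta)mt/2}$, and
$0\leqslant I\leqslant\min\bigl(\frac m2,\frac2{1-\theta}\bigr)$.
At the point $t=y/m$, with $y$ fixed, the integrand equals $(1-y/m)^{(1-\theta)m}(1+O(1/m))$ uniformly in $\omega$.
By dominated convergence, $I(\omega)\to\frac1{1-r}$ along any sequence of permutations with $\theta(\omega)\to r$.
Now Lemma~\ref{LemmaMu}(1),(2) and the bound on $I$ give $\mathbb E\bigl|I-\frac1{1-r}\bigr|\to0$.
It remains to apply Lemma~\ref{LemmaMu}(3).
\end{proof}

Now we turn to short cycles. Fix $L\in\mathbb N$. For $\sigma\in S_m$, let $X(\sigma)\in\mathbb Z_+^L$ be the vector whose $k$th entry
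is the number of $k$-cycles of $\sigma$. For $N\in\mathbb Z_+^L$ put
$$|N|:=\sum_{k=1}^LkN_k,\qquad z_N:=\prod_{k=1}^Lk^{N_k}N_k!,\qquad b_N(\xi):=\prod_{k=1}^L\binom{\xi_k}{N_k}.$$
A \textit{pattern of type} $N$ is a set $\alpha$ of disjoint cycles on symbols from $\{1,\ldots,m\}$ that contains $N_k$ cycles of length $k$
for each $k\leqslant L$ and no longer cycles. We write $|\alpha|:=|N|$. There are $m(m-1)\cdots(m-|N|+1)/z_N$ such patterns,
and $b_N(X(\sigma))$ is the number of those contained in $\sigma$.

The $b_N$ form a basis of $\mathbb R[\xi_1,\ldots,\xi_L]$. Define a linear map $\Theta$ from this space to the space
of symmetric operators on $V$ by
$$\Theta(b_N):=r^{-|N|}\,T(b_N\circ X).$$
Note that $\Theta(1)$ is the identity operator.
We regard $\xi_1,\ldots,\xi_L$ as independent Poisson random variables with means $\frac1{kr^k}$, $1\leqslant k\leqslant L$,
and denote the corresponding probability and expectation by $\mathsf P$ and $\mathsf E$. Thus
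\begin{equation}\label{EqPoisson}
\mathsf P\{\xi=N\}=\frac{e^{-w}}{r^{|N|}z_N}\quad\text{where}\quad w:=\sum_{k=1}^L\frac1{kr^k}.
\end{equation}
Finally, let
$$\zeta_L:=\prod_{k=1}^Le^{1/k}(1-r^k)^{\xi_k}.$$

\begin{lemma}\label{LemmaMoments}
For all fixed $u,v\in\mathbb R[\xi_1,\ldots,\xi_L]$ we have
$$\tau\bigl(\Theta(u)\Theta(v)\bigr)\to\mathsf E(uv),\qquad\tau\bigl(H\Theta(v)\bigr)\to\mathsf E(\zeta_Lv).$$
\end{lemma}
\begin{proof}
We may assume $u=b_N$, $v=b_{N'}$. Fix $\omega\in S_m$. All the estimates below are uniform in $\omega$.

Let $\beta$ be a pattern of type $N'$. The product $\sigma\omega$ contains $\beta$ if and only if
$\sigma$ extends the partial injection $\gamma$ that consists of the $|N'|$ arrows $\omega(i)\mapsto\beta(i)$,
where $i$ runs over the support of $\beta$. Let $y_k$ be the number of closed $k$-cycles formed by the arrows of $\gamma$.
Suppose $\beta$ is chosen uniformly at random. With probability $1-O(1/m)$, the permutation $\omega$ maps no point
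of the support of $\beta$ to a different point of this support. In that case the closed cycles of $\gamma$
are exactly those cycles of $\beta$ that consist of fixed points of $\omega$.
Hence, up to an error $O(1/m)$ in probabilities, the $y_k$ are independent binomial variables
with parameters $N'_k$ and $\theta^k$.

First let $\sigma$ be uniformly distributed on $C$. If $\gamma$ has a closed cycle, then $\sigma$ cannot extend $\gamma$. Otherwise it does so
with probability $\frac1{(m-1)\cdots(m-|N'|)}$. Summing over $\beta$, we get
$$\mathbb E\bigl(b_{N'}(X(\sigma\omega))\bigm|\sigma\in C,\ \omega\bigr)=\frac1{z_{N'}}\prod_k(1-\theta^k)^{N'_k}+O(1/m).$$
By~(\ref{EqPair}) and Lemma~\ref{LemmaMu}(1),
$$\tau\bigl(H\Theta(b_{N'})\bigr)\to\frac1{r^{|N'|}z_{N'}}\prod_k(1-r^k)^{N'_k}.$$
This equals $\mathsf E(\zeta_Lb_{N'})$, since $\mathsf E\bigl(s^\xi\binom\xi j\bigr)=e^{c(s-1)}(cs)^j/j!$ for a Poisson variable $\xi$ with mean $c$.

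Now let $\sigma$ be uniformly distributed on $S_m$. It extends $\gamma$ with probability $\frac1{m(m-1)\cdots(m-|N'|+1)}$.
Under this condition, we count the patterns $\alpha$ of type $N$ contained in $\sigma$.
Suppose a cycle of $\alpha$ meets the set of endpoints of the arrows of $\gamma$, but is not a closed cycle of $\gamma$.
If it has $a$ arrows that are not in $\gamma$, then at most $a-1$ of its points lie outside that set.
Each such arrow costs a factor $O(1/m)$ in probability and each such point gives at most $m$ choices.
So the patterns with a cycle of this kind contribute $O(1/m)$.
The other patterns consist of closed cycles of $\gamma$ and of cycles disjoint from $\gamma$. Therefore,
$$\mathbb E\bigl(b_N(X(\sigma))\bigm|\sigma\text{ extends }\gamma\bigr)=\sum_{J\leqslant N}\frac{b_J(y)}{z_{N-J}}+O(1/m),$$
where vectors are compared componentwise. The mean of $b_J(y)$ over $\beta$ is $b_J(N')\theta^{|J|}+O(1/m)$, and
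$b_J(N')/z_{N'}=1/(z_Jz_{N'-J})$ for $J\leqslant N'$. Summing over $\beta$, we get
$$\mathbb E\bigl(b_N(X(\sigma))\,b_{N'}(X(\sigma\omega))\bigm|\omega\bigr)
=\sum_{J\leqslant N,\,N'}\frac{\theta^{|J|}}{z_Jz_{N-J}z_{N'-J}}+O(1/m).$$
By~(\ref{EqPair}) and Lemma~\ref{LemmaMu}(1),
$$\tau\bigl(\Theta(b_N)\Theta(b_{N'})\bigr)\to\sum_{J\leqslant N,\,N'}\frac{r^{|J|-|N|-|N'|}}{z_Jz_{N-J}z_{N'-J}}.$$
This equals $\mathsf E(b_Nb_{N'})$, since for a Poisson variable $\xi$ with mean $c$ we have
$\mathsf E\binom\xi a\binom\xi{a'}=\sum_j\frac{c^{a+a'-j}}{j!\,(a-j)!\,(a'-j)!}$.
\end{proof}

\section{Upper bound for spaces with short traces}\label{SectionUpper}

The number $L$ remains fixed. We call $Q\subseteq\mathbb Z_+^L$ an \textit{upper set} if $N\in Q$ and $N'\geqslant N$ imply $N'\in Q$.
For such a set we put
$$\mathcal F_m(Q):=\langle\tr_\sigma\mid\sigma\in S_m,\ X(\sigma)\in Q\rangle_{\mathbb R},\qquad
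V(Q):=\langle e\sigma\mid\sigma\in S_m,\ X(\sigma)\in Q\rangle_{\mathbb R}.$$
Let $\Pi_Q$ be the orthogonal projection of $V$ on $V(Q)$ and let $\mathcal B(Q):=\langle b_N\mid N\in Q\rangle_{\mathbb R}$.
Every $u\in\mathcal B(Q)$ vanishes on $\mathbb Z_+^L\setminus Q$. Hence the image of $\Theta(u)$ lies in $V(Q)$.

\begin{lemma}\label{LemmaApprox}
For every upper set $Q$ and every $\varepsilon>0$ there exists $u\in\mathcal B(Q)$ with $\mathsf E(u-\mathbf 1_Q)^2<\varepsilon$.
\end{lemma}
\begin{proof}
By Newton's interpolation formula, $\mathbf 1_Q=\sum_Na_Nb_N$ on $\mathbb Z_+^L$, where
$$a_N:=\sum_{J\leqslant N}(-1)^{\sum_k(N_k-J_k)}b_J(N)\mathbf 1_Q(J).$$
At each point the series has only finitely many nonzero terms.
We have $a_N=0$ for $N\notin Q$, and $|a_N|\leqslant2^{\sum_kN_k}$.
Thus all the partial sums lie in $\mathcal B(Q)$ and are bounded in absolute value by $3^{\sum_k\xi_k}$.
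The last function is square integrable, so the series converges in $L^2(\mathsf P)$.
\end{proof}

\begin{lemma}\label{LemmaUpper}
For every upper set $Q$ we have $\limsup\frac{\dim\mathcal F_m(Q)}{t_m}\leqslant\mathsf P(Q)$.
\end{lemma}
\begin{proof}
First consider $Q_0:=\mathbb Z_+^L\setminus\{0\}$ and put $s_m:=t_m-\dim\mathcal F_m(Q_0)$.
Let $0\ne u\in\mathcal B(Q_0)$. Any symmetric operator $A$ satisfies $(\Tr A)^2\leqslant\rank A\cdot\Tr A^2$.
By~(\ref{EqSpan}) and Lemma~\ref{LemmaMoments},
$$\frac{\dim\mathcal F_m(Q_0)}D\geqslant\frac{\rank\Theta(u)}D\geqslant\frac{\tau(\Theta(u))^2}{\|\Theta(u)\|^2}\to\frac{(\mathsf Eu)^2}{\mathsf Eu^2}.$$
By Lemma~\ref{LemmaApprox}, the right-hand side can be made arbitrarily close to $\mathsf P(Q_0)=1-e^{-w}$.
Hence $\limsup s_m/t_m\leqslant e^{-w}$. This conclusion holds for every regular sequence with parameter $r$, in particular for $m-j$. Thus
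\begin{equation}\label{EqPrimitive}
\limsup\frac{s_{m-j}}{t_{m-j}}\leqslant e^{-w}\quad\text{for every fixed }j\geqslant0.
\end{equation}

For a pattern $\alpha$, let $\tr_\alpha$ be the product of the traces corresponding to its cycles, and let $\mathcal T^\alpha\cong\mathcal T_{m-|\alpha|}$
be the span of the trace monomials in the remaining variables. In $\mathcal T^\alpha$ choose a complement $\mathcal S^\alpha$
to the copy of $\mathcal F_{m-|\alpha|}(Q_0)$. Then $\dim\mathcal S^\alpha=s_{m-|\alpha|}$ and
\begin{equation}\label{EqStep}
\tr_\alpha\mathcal T^\alpha\subseteq\tr_\alpha\mathcal S^\alpha+\sum_{\alpha'}\tr_{\alpha'}\mathcal T^{\alpha'},
\end{equation}
where $\alpha'$ runs over the patterns obtained from $\alpha$ by adding one cycle.

The space $\mathcal F_m(Q)$ is the sum of the spaces $\tr_\alpha\mathcal T^\alpha$ with the type of $\alpha$ in $Q$. If the type of $\alpha$ is in $Q$,
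then so is the type of $\alpha'$. Fix $B\in\mathbb N$ and apply~(\ref{EqStep}) as long as $|\alpha|\leqslant B$.
Every pattern with $|\alpha|>B$ contains a pattern $\beta$ with $B<|\beta|\leqslant B+L$, and then
$\tr_\alpha\mathcal T^\alpha\subseteq\tr_\beta\mathcal T^\beta$. Therefore,
$$\dim\mathcal F_m(Q)\leqslant\sum_{\substack{N\in Q,\\|N|\leqslant B}}\frac{m^{|N|}}{z_N}s_{m-|N|}
+\sum_{B<|N|\leqslant B+L}\frac{m^{|N|}}{z_N}t_{m-|N|}.$$
By~(\ref{EqRegular}), (\ref{EqPoisson}), and~(\ref{EqPrimitive}),
$$\limsup\frac{\dim\mathcal F_m(Q)}{t_m}\leqslant\mathsf P(Q)+e^w\,\mathsf P\{|\xi|>B\}.$$
Now we let $B\to\infty$.
\end{proof}

\begin{lemma}\label{LemmaProjection}
Let $Q$ be an upper set and let $u\in\mathcal B(Q)$. Then
$$\limsup\tau(\Pi_Q)\leqslant\mathsf P(Q),\qquad\limsup\|\Theta(u)-\Pi_Q\|^2\leqslant\mathsf E(u-\mathbf 1_Q)^2.$$
\end{lemma}
\begin{proof}
The first inequality follows from~(\ref{EqSpan}) and Lemma~\ref{LemmaUpper}.
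Since $\Pi_Q\Theta(u)=\Theta(u)$, we have
$$\|\Theta(u)-\Pi_Q\|^2=\|\Theta(u)\|^2-2\tau(\Theta(u))+\tau(\Pi_Q).$$
By Lemma~\ref{LemmaMoments}, the upper limit of this expression is at most $\mathsf Eu^2-2\,\mathsf Eu+\mathsf P(Q)$.
The last number equals $\mathsf E(u-\mathbf 1_Q)^2$ because $u\mathbf 1_Q=u$.
\end{proof}

\section{Lower bound for codimensions}\label{SectionLower}

We need two properties of $\zeta_L$. The first one says that short cycles account for the whole norm of $H$.
The second one says that $\zeta_L$ is rarely small, uniformly in $L$.

\begin{lemma}\label{LemmaZeta}
The numbers $\Delta_L:=\frac1{1-r}-\mathsf E\zeta_L^2$ are positive and tend to $0$ as $L\to\infty$.
There exists $C_1>0$, depending only on $r$, such that
$\mathsf P\{\zeta_L<y\}\leqslant C_1/\ln^2y$ for all $L\in\mathbb N$ and $0<y<1$.
\end{lemma}
\begin{proof}
We have
$$\mathsf E\zeta_L^2=\exp\sum_{k=1}^L\Bigl(\frac2k+\frac{(1-r^k)^2-1}{kr^k}\Bigr)=\exp\sum_{k=1}^L\frac{r^k}k,$$
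which increases to $\frac1{1-r}$. The mean and the variance of $\ln\zeta_L$ are equal to
$$\sum_{k=1}^L\frac1k\Bigl(1+\frac{\ln(1-r^k)}{r^k}\Bigr)\quad\text{and}\quad\sum_{k=1}^L\frac{\ln^2(1-r^k)}{kr^k}$$
respectively. In both sums the $k$th term is $O(r^k)$. Thus $\mathsf E\ln^2\zeta_L$ is bounded uniformly in $L$,
and we apply Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TheoremMain}]
Let $R$ be the orthogonal projection of $V$ on $\ker H$. Since $\rank H=(1-\tau(R))D$ and $D/t_m\to1$,
by~(\ref{EqRank}) it is sufficient to show that $\tau(R)\to0$.

Fix $0<y<1$ and $L,s\in\mathbb N$, and put $h:=y/s$. The function $\zeta_L$ is bounded and decreases in each variable.
Hence
$$Q_j:=\{N\in\mathbb Z_+^L\mid\zeta_L(N)<jh\},\qquad j\in\mathbb N,$$
are upper sets, and $Q_1\subseteq Q_2\subseteq\ldots$
Choose an integer $J\geqslant s$ with $Jh>\max\zeta_L$. Then
$$0\leqslant\zeta_L-h\sum_{j=1}^J(1-\mathbf 1_{Q_j})<h.$$
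By Lemma~\ref{LemmaApprox}, there exist $u_j\in\mathcal B(Q_j)$ with $\mathsf E(u_j-\mathbf 1_{Q_j})^2<J^{-2}$. Put
$$u:=h\sum_{j=1}^J(1-u_j),\qquad G:=h\sum_{j=1}^J(1-\Pi_{Q_j}).$$
Then $\mathsf E(\zeta_L-u)^2\leqslant4h^2$, and Lemma~\ref{LemmaProjection} gives $\limsup\|\Theta(u)-G\|\leqslant h$.
By Lemmas~\ref{LemmaNorm} and~\ref{LemmaMoments},
$$\|H-\Theta(u)\|^2\to\frac1{1-r}-2\,\mathsf E(\zeta_Lu)+\mathsf Eu^2=\Delta_L+\mathsf E(\zeta_L-u)^2.$$
Therefore,
\begin{equation}\label{EqClose}
\limsup\|H-G\|\leqslant\sqrt{\Delta_L}+3h.
\end{equation}

For $j\leqslant s$ we have $V(Q_j)\subseteq V(Q_s)$. Hence the operator $G-y(1-\Pi_{Q_s})$ is positive semidefinite.
Since $HR=0$ and $\|R\|\leqslant1$, we obtain
$$y\bigl(\tau(R)-\tau(\Pi_{Q_s})\bigr)\leqslant y\,\tau\bigl((1-\Pi_{Q_s})R\bigr)\leqslant\tau(GR)=\tau\bigl((G-H)R\bigr)\leqslant\|G-H\|.$$
Note that $Q_s=\{\zeta_L<y\}$. By~(\ref{EqClose}) and Lemmas~\ref{LemmaProjection} and~\ref{LemmaZeta},
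$$\limsup\tau(R)\leqslant\frac{C_1}{\ln^2y}+\frac{\sqrt{\Delta_L}}y+\frac3s.$$
The left-hand side does not depend on $s$, $L$, $y$. We let $s\to\infty$, then $L\to\infty$, then $y\to0$,
and get $\tau(R)\to0$.
\end{proof}

\section{Examples and applications}\label{SectionExamples}

We conclude with two consequences of Theorem~\ref{TheoremAbsorb} and a question.

\subsection{Products of traces}

\begin{example}
Fix $k\in\mathbb N$. There exists a central polynomial $f_0$ for $M_n(F)$ of degree at most $\left(\frac14+o(1)\right)n^2$
such that, for all polynomials $w_1,\ldots,w_k$ with zero constant terms, the function $\tr(w_1)\cdots\tr(w_k)f_0$
is given on $M_n(F)$ by an ordinary polynomial.
\end{example}
\begin{proof}
Take $f$ from~(\ref{EqAbsorb}) and put $f_0:=f(x_1,\ldots,x_s,1,\ldots,1)$. Then $f_0=n^kg\cdot1$.
Here $s>0$ for large $n$, since a central polynomial for $M_n(F)$ is an identity of $M_{n-1}(F)$ and so has degree at least $2n-2>k$.
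The required polynomial is $n^kf(x_1,\ldots,x_s,w_1,\ldots,w_k)$.
\end{proof}

\subsection{Swap polynomials}

Let $e_{ij}$ be the matrix units. The element $\Sigma:=\sum_{i,j}e_{ij}\otimes e_{ji}$ interchanges the factors of $F^n\otimes F^n$.
An element of $F\langle x_1,x_2,\ldots\rangle^{\otimes2}$ is a \textit{swap polynomial} if its values
in $M_n(F)^{\otimes2}$ are multiples of $\Sigma$ and not all of them are zero. See~\cite{ProcesiSwap} for explicit constructions.

\begin{example}
There exist multilinear swap polynomials for $M_n(F)$ of total degree at most $\left(\frac14+o(1)\right)n^2$.
\end{example}
\begin{proof}
Take $k=1$ in Theorem~\ref{TheoremAbsorb} and write $f=\sum_ia_iy_1b_i$ where $a_i$, $b_i$ depend only on $x_1,\ldots,x_s$.
The map that sends $a\otimes b\in M_n(F)^{\otimes 2}$ to the operator $y\mapsto ayb$ is injective, and it sends $\Sigma$ to $y\mapsto\tr(y)\cdot1$.
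Hence $\sum_ia_i\otimes b_i=g\,\Sigma$.
\end{proof}

\begin{remark}
By Theorem~\ref{TheoremCodim}(2), the dimension count of Lemma~\ref{LemmaCount} cannot give a constant smaller than $\frac14$.
This does not exclude central polynomials of lower degree, and we have no quadratic lower bound.
It would be interesting to know whether $\mindeg(n)/n^2\to\frac14$.
\end{remark}

\end{document}
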